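\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}
\newcommand{\dm}{\delta m}
\newcommand{\e}{\epsilon}
\begin{document}

\begin{titlepage}
\begin{center}
\hfill Claude. Autonomous unpublished manuscript\\
\vskip .8in
{\Large\bf Test of Anomaly Mediation with Kinked Wino Tracks}
\end{center}
\vskip .5in

\begin{abstract}
  Anomaly mediation predicts a charged wino which decays, after
  several centimeters, into the neutral wino and a soft pion.
  Existing proposals to measure its lifetime need the momentum or the
  velocity of the wino.  With $N$ tracks, they cannot constrain the
  wino mass difference $\dm$ to better than $30\ {\rm MeV}/\sqrt{N}$.
  We show analytically that the pion track removes both limitations.
  An exact sum rule gives the lifetime without the mass, momentum,
  velocity or production spectrum of the wino, even if only pions
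  above a threshold are seen.  The same events give $\dm$ with an
  error of $4.3\ {\rm MeV}/\sqrt{N_\pi}$, where $N_\pi$ is the number
  of pions, if the pion momentum transverse to the wino is resolved to
  3 MeV.  For the samples of the most precise study we know, at a
  100 TeV collider, the statistical error of the test is then reduced
  by a factor of about 10, or about 5 if one pion in five is found.
  The two measurements together determine the weak coupling of the
  decaying particle.
\end{abstract}
\end{titlepage}

\section{Introduction}

If the sector which breaks supersymmetry contains no singlet, the
leading gaugino masses come from anomaly mediation
\cite{Randall,Giudice}.  The lightest superparticle is then typically
the neutral wino.  With heavy Higgsinos, the charged wino lies above
it by $\dm\simeq 165$ MeV, an amount fixed by electroweak loops
\cite{Cheng,Feng}.  The mass difference is now known at two loops
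\cite{Yamada,IMS}, and the decay rate at next-to-leading order
\cite{IMNS}.  The result, $c\tau\simeq 6$ cm, has an uncertainty at
the percent level and hardly depends on unknown parameters.  If short
charged tracks are discovered, this prediction will be among the
first things to check.

Asai, Moroi and Yanagida \cite{AMY} proposed such a check.  They
fitted the ratio of track length to momentum in the ATLAS transition
radiation tracker, and found an accuracy of $10-20\,\%$ for a 200 GeV
wino.  Pure winos lighter than 660 GeV have since been excluded
\cite{ATLAS22}.  Heavier ones are seen mainly in the pixel detector,
where their momenta are poorly measured.  Chigusa, Hosomi, Moroi and
Saito \cite{CHMS} therefore combined the time of flight with the
numbers of winos reaching two successive pixel layers.  For a 2.9 TeV
wino at a 100 TeV collider, their best result is
$\delta(c\tau)={}^{+0.45}_{-0.40}$ cm for $c\tau=5.75$ cm.  This is
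the most precise projection we know.  It assumes a $6\,\%$ measurement
of the velocity $\beta$, it uses only winos with $\beta<0.85$, and its
central value is shifted by the velocity error.  The general study of
long-lived particles in \cite{Banerjee} likewise needs either a
production model or a measured boost distribution.

The pion from $\tilde{W}^\pm\rightarrow\tilde{W}^0\pi^\pm$ plays no
role in \cite{AMY,CHMS}.  However, it forms a kink with the wino
track, and methods to find it have been developed for the rejection of
backgrounds \cite{ATLASnote,Gignac}.  The latest ATLAS search
reconstructs such pions down to $p_{\rm T}=200$ MeV \cite{ATLAS26}.
Soft decay products have also been proposed as a probe of $\dm$.  At
$e^+e^-$ colliders this relies on the known collision energy
\cite{GunionMrenna,Berggren}, and a typical accuracy of $1\,\%$ was
found in \cite{GunionMrenna}.  For the LHC, Ref.~\cite{Barr} treated
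the short-lived case $\dm\gtrsim 200$ MeV with a generalization of
$m_{\rm T2}$, and noted kinks as a discovery signature for smaller
$\dm$.

In this letter we use the kink as the measuring device.  We first
derive a sum rule for the lifetime in which the velocity of the wino
does not appear.  We then construct an estimator of $\dm$ which needs
no production model and is almost independent of the pion efficiency.
Its statistical error is well below the bound obeyed by every test
based on the decay-length distribution.  Weights which cancel the
unknown boost of a parent particle were introduced for mass
measurements in \cite{Kawabata} (see also \cite{Agashe}), and the use
of integration by parts to obtain such identities is standard in
statistics \cite{Stein}.  The Jacobian edge of a two-body decay is of
course classical.  What we add are the sum rules, the edge estimator,
and their errors.  All of them are derived analytically, and event
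numbers are taken from \cite{CHMS}.

\section{Properties of Winos}

We begin with the decay rate, setting $c=1$ in formulae.  At leading
order,
\begin{equation}
  \tau^{-1}=\kappa\,\frac{2G_F^2}{\pi}\cos^2\theta_c\,f_\pi^2\,
  \dm^2\,p_*,
  \qquad p_*=\sqrt{\dm^2-m_\pi^2},
  \label{rate}
\end{equation}
where $f_\pi\simeq 130$ MeV and $\theta_c$ is the Cabibbo angle.  The
factor $\kappa$ is the squared coupling to the $W$ boson in units of
that of the wino.  It is $1/2$ for a Higgsino-like doublet and $3$ for
a quintuplet without hypercharge.  We neglect the leptonic modes,
whose branching ratio is about $2\,\%$, and photon emission.  The
two-loop prediction for $\dm$, as fitted in Eq.~(3.2) of \cite{IMNS},
is 164.1 MeV for a wino mass of 1 TeV and 164.5 MeV for 2.9 TeV, with
an error of 0.3 MeV.  For numerical values we take
\begin{equation}
  \dm=164.5\ {\rm MeV},\qquad m_\pi=139.57\ {\rm MeV},\qquad
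  p_*=87.07\ {\rm MeV}.
\end{equation}

Let us see how well decay lengths alone can test this prediction.
Suppose that $N$ winos travel far enough to be reconstructed.  Their
remaining proper times are exponentially distributed.  One exactly
known exponential variable carries a Fisher information of 1 on
$\ln\tau$, and an incomplete observation of it cannot carry more.
Hence any analysis based on the decay law at given wino velocities
obeys the Cram\'er--Rao bound $\delta\tau/\tau\geq 1/\sqrt{N}$.  (Here
and below, errors are standard deviations for large samples.)
Eq.~(\ref{rate}) gives
\begin{equation}
  -\frac{d\ln\tau}{d\ln\dm}=2+\frac{\dm^2}{p_*^2}=5.57 ,
  \label{slope}
\end{equation}
so that, even if $\kappa=1$ is assumed, the error of the mass
difference satisfies
\begin{equation}
  \sigma_{\dm}\geq\frac{29.5\ {\rm MeV}}{\sqrt{N}} .
  \label{CR}
\end{equation}
Without that assumption the test is ambiguous.  A doublet with
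$\dm\simeq 191$ MeV and a quintuplet with $\dm\simeq 145$ MeV have the
same lifetime as the wino.

Next we turn to the kinematics of the kink.  The pion energy in the
rest frame of the wino is $\dm-p_*^2/2m_{\tilde{W}^\pm}$.  The second
term is 4 keV for a 1 TeV wino, and we drop it.  We also neglect the
curvature of the wino track.  Since the coupling is vector-like, the
amplitude is proportional to the scalar bilinear $\bar{u}_0u_\pm$
\cite{IMNS}.  After the sum over the final spin, the decay is thus
isotropic for any polarization of the parent.

Let ${\bf n}$ be the direction of the wino, $L$ its flight length, and
$s=\beta\gamma$.  Let $k$ be the rest-frame momentum of the pion along
${\bf n}$.  For given $s$ and ${\bf n}$, the distribution of $L$ and
$k$ is
\begin{equation}
  dP=\frac{dL}{s\tau}\,e^{-L/s\tau}\,\frac{dk}{2p_*},
  \qquad -p_*\leq k\leq p_* .
  \label{law}
\end{equation}
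In the laboratory, the pion leaves the vertex with energy $E$,
momentum $p_\parallel$ along ${\bf n}$, and momentum $q$ perpendicular
to ${\bf n}$, where
\begin{equation}
  E=\gamma\,\dm+sk,\qquad p_\parallel=s\,\dm+\gamma k,\qquad
  q^2=p_*^2-k^2 .
  \label{kin}
\end{equation}
A reconstructed kink provides ${\bf n}$, $L$, $E$, $p_\parallel$ and
$q$.  We assume nothing about the distribution of $s$ and ${\bf n}$,
except that the moments used below are finite.  It may include the
effects of the trigger and of any cuts on the rest of the event.

\section{Measurement of the Lifetime}

One might try to solve Eq.~(\ref{kin}) for $s$ event by event.
However, $q$ does not fix the sign of $k$.  There are two solutions
whenever $E>\dm$, and their relative probability depends on the
production spectrum.  In addition, a momentum threshold removes pions
with $k<0$ more often than those with $k>0$.  Both problems can be
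avoided by working with weighted sums.

Let $\e$ be the probability that a kink is reconstructed.  In this
section we assume that it is a known function of the vertex position
and the pion momentum; its overall normalization is not needed.  We
choose two non-negative, continuous and piecewise smooth weights,
$h(L)$ and $w(E)$, which may also depend on ${\bf n}$.  We require
that $h(0)=0$, that $h$ grows at most like a power, and that $\e$ is
bounded away from zero where $hw\neq 0$.  Thus $h$ defines the
fiducial volume, and $w$ vanishes below the pion threshold.  For each
kink we calculate
\begin{equation}
  A=(2m_\pi^2+3q^2)\,w(E)+q^2E\,w'(E),\qquad
  B=2\,\dm\;p_\parallel\,w(E).
  \label{AB}
\end{equation}
The value of $\dm$ will be obtained from the same events in the next
section.

The reason for this choice is the following.  From Eq.~(\ref{kin}) we
have $dE/dk=s$, $dq^2/dk=-2k$, and
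$\dm\,p_\parallel-kE=s(\dm^2-k^2)=s(m_\pi^2+q^2)$.  Therefore
\begin{equation}
  sA-B=(sq^2-2kE)\,w+sq^2E\,w'=\frac{d}{dk}\left[E\,q^2\,w(E)\right].
  \label{total}
\end{equation}
Since $q^2$ vanishes at $k=\pm p_*$, it follows that
$s\vev{A}=\vev{B}$ at fixed $s$ and ${\bf n}$.  Similarly, an
integration by parts in $L$ gives $\vev{h}=s\tau\vev{h'}$.  The
variables $L$ and $k$ are independent in Eq.~(\ref{law}), and so
\begin{equation}
  \vev{hA}=s\tau\vev{h'}\vev{A}=\tau\vev{h'B}.
  \label{sumrule}
\end{equation}
The two ends of this equation contain only observables and $\tau$.
Their equality holds for every $s$ and ${\bf n}$, and hence for any
production spectrum.  Weighting each observed kink by $1/\e$ restores
the distribution (\ref{law}) in the region which contributes.  We thus
obtain the estimator
\begin{equation}
  \hat\tau=\frac{\sum_i h(L_i)\,A_i/\e_i}{\sum_i h'(L_i)\,B_i/\e_i}.
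  \label{tauhat}
\end{equation}
The expectation values of the numerator and the denominator are
exactly in the ratio $\tau$, so $\hat\tau$ converges to the true
lifetime.  In particular, an outer boundary of the fiducial volume is
included by letting $h$ vanish there.  Neither the shift attributed to
that boundary in \cite{AMY} nor the shift due to the velocity error in
\cite{CHMS} arises.  No cut on $\beta$ is needed, so fast winos, which
give the hardest pions, can be used.

Linearizing Eq.~(\ref{tauhat}), we find the statistical error
\begin{equation}
  \left(\frac{\delta\tau}{\tau}\right)^2
  =\frac{1}{N}\,\frac{\vev{(hA-\tau h'B)^2/\e}}{\vev{hA}^2},
\end{equation}
where the average is now over all $N$ wino tracks.  As an example,
suppose that tracks longer than $L_1({\bf n})$ are selected and that
$\e$ is constant for $L>L_1$ and $w\neq 0$.  We take $h=L-L_1$, for
which $\vev{h}=s\tau$ and $\vev{h^2}=2s^2\tau^2$ at fixed $s$.  Then
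\begin{equation}
  \left(\frac{\delta\tau}{\tau}\right)^2=\frac{V}{\e N},\qquad
  V=\frac{\vev{s^2A^2+(sA-B)^2}}{\vev{sA}^2}.
  \label{V}
\end{equation}
Without a threshold we may put $w=1$.  In this case
$A=2\dm^2+p_*^2-3k^2$ and $sA-B=s(p_*^2-3k^2)-2\gamma\,\dm\,k$.  Using
$\vev{k^2}=p_*^2/3$ and $\vev{(p_*^2-3k^2)^2}=4p_*^4/5$, and writing
$\rho=p_*^2/\dm^2=0.280$, we obtain
\begin{equation}
  V=\frac{\left(1+\frac13\rho+\frac25\rho^2\right)\vev{s^2}
    +\frac13\rho}{\vev{s}^2}
  =\frac{1.125\vev{s^2}+0.093}{\vev{s}^2}.
  \label{Vflat}
\end{equation}
For winos with $s=1.2$ this gives $V=1.19$, close to the value 1 which
exact knowledge of every velocity would allow.  If, for the same
winos, all pions with $E<E_0=\gamma\,\dm$ (momenta below 216 MeV) are
lost, we may use $w=\max(E-E_0,0)$.  The averages in Eq.~(\ref{V}) are
then integrals of polynomials over $0<k<p_*$, and give $V=2.66$.  Half
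of the pions are lost in this example, so the threshold costs little
beyond the loss of events.

Let us compare this with the two-layer method of \cite{CHMS}.  A wino
at polar angle $\theta$ survives from one layer to the next, a radial
distance $d$ away, with probability $u=e^{-x}$, where
$x=d/(s\tau\sin\theta)$.  Even if $s$ is known exactly, the
information on $\ln\tau$ is only
\begin{equation}
  I(u)=\frac{u\ln^2u}{1-u}.
\end{equation}
This function is concave, because
\begin{equation}
  \frac{d^2I}{du^2}=\frac{2\left(x^2-2+2\cosh x-2x\sinh x\right)}
  {(1-u)^3}
  =-\frac{4}{(1-u)^3}\sum_{n\geq2}\frac{2n-1}{(2n)!}\,x^{2n}.
\end{equation}
At Sample Point 1 of \cite{CHMS}, with layers at 10 and 15 cm, 180 of
400 winos survive.  We take $\vev{u}=0.45$ from these numbers, and
treat the cut $\beta<0.85$ as a cut on the true velocity.  By
concavity, every two-layer analysis of this sample has
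$N(\delta\tau/\tau)^2\geq 1/I(0.45)=1.92$.

The same numbers bound $V$.  We have $u\leq f(s)=e^{-0.870/s}$, and
$f=0.45$ at $s=1.089$.  The tangent to $f$ at this point is positive
at $s=0$.  Since $f$ is convex for $s<0.435$ and concave for larger
$s$, the tangent lies above $f$ everywhere.  Hence $\vev{s}\geq1.089$.
The velocity cut gives $\vev{s^2}\leq1.614\vev{s}$, and
Eq.~(\ref{Vflat}) then implies
\begin{equation}
  V\leq 1.75 .
\end{equation}
Thus, if all pions are found, the sum rule without any velocity
measurement is more precise than layer counting with a perfect one.

This statistical gain is modest, and it is lost if $\e$ is small.  The
main merit of Eq.~(\ref{tauhat}) is that it works in a detector which
cannot measure the velocity or the momentum of the wino.  If the
velocity is known, the two kinds of data can be combined.  A track
with a reconstructed kink then carries information 1 and any other
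track carries $I$.  For constant $\e$, the information per track
rises from $I$ to $I+\e(1-I)$.

\section{Measurement of the Mass Difference}

A much larger gain comes from the variable $q$.  It is invariant under
boosts along ${\bf n}$, and its distribution has an inverse
square-root singularity at $q=p_*$.  The position of this edge gives
$\dm=(m_\pi^2+p_*^2)^{1/2}$.  The task is to locate the edge when it
is smeared by the resolution and distorted by the acceptance.

We describe the resolution by taking the measured value of $q^2$ to be
\begin{equation}
  z=q^2+\sigma Z,\qquad \sigma=2p_*\sigma_q ,
  \label{smear}
\end{equation}
where $Z$ is a standard Gaussian variable independent of the event
selection, and $\sigma_q$ is the resolution of $q$ at the edge.  Our
reference value is $\sigma_q=3$ MeV, or $\sigma=522\ {\rm MeV}^2$.
This is an assumption about the detector.  For orientation, a layer of
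$2\,\%$ of a radiation length gives a 200 MeV pion a transverse kick
of 2 MeV \cite{Lynch}, and a $2\,\%$ momentum error changes $q$ by
1.7 MeV.

The acceptance enters only through $\e(k)$, the probability of finding
the pion for a given $k$, averaged over all wino tracks.  This
function depends on the production spectrum, so we regard it as
unknown.  We assume only that it is four times continuously
differentiable, and write $\e_0=\e(0)$.  We look for a weight whose
average vanishes, at the true position of the edge, whenever $\e(k)$
is a cubic polynomial.  Let us define
\begin{equation}
  F(y)=\sum_i\psi(y-z_i),\qquad
  \psi(t)=\left(t^2-a_1\sigma t+a_0\sigma^2\right)e^{-t^2/18\sigma^2},
  \label{F}
\end{equation}
with constants $a_0$ and $a_1$ to be fixed below.  The estimate of
$p_*^2$ is the point near the end of the spectrum at which $F(y)$
crosses zero from above.  Events far from the edge receive almost no
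weight.

At $y=p_*^2$ the argument of $\psi$ is $t=k^2-\sigma Z$.  By
completing the square we find, for any polynomial $g$,
\begin{equation}
  \vev{g(t)\,e^{-t^2/2v}}_Z=\sqrt{r}\,e^{-k^4/2(v+\sigma^2)}
  \vev{g(rk^2+\sqrt{r}\,\sigma Z)}_Z,\qquad r=\frac{v}{v+\sigma^2}.
  \label{gauss}
\end{equation}
For $v=9\sigma^2$ we have $r=0.9$.  With $\Omega=\sqrt{10}\,\sigma$
and $\xi=k^2/\Omega$, the smeared weight is
\begin{equation}
  \bar\psi\equiv\vev{\psi}_Z
  =r^{5/2}\,\Omega^2\left(\xi^2-c_1\xi+c_0\right)e^{-\xi^2/2},
\end{equation}
where $a_1=0.9\sqrt{10}\,c_1$ and $a_0=8.1\,c_0-0.9$.  At $|k|=p_*$
the exponential factor is $3\times10^{-5}$ for $\sigma_q=3$ MeV.  We
neglect the tail beyond this point and extend the $k$ integrals to the
whole real line.  They are then given by
\begin{equation}
  \int dk\,\xi^n e^{-\xi^2/2}=J(\Omega)\,\mu_n,\qquad
  J(\Omega)=2^{-3/4}\,\Gamma(\tfrac14)\,\Omega^{1/2},\qquad
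  \mu_n=2^{n/2}\,\frac{\Gamma(\frac{2n+1}{4})}{\Gamma(\frac14)},
  \label{mom}
\end{equation}
that is, $\mu_1=0.47799$, $\mu_2=1/2$, $\mu_3=3\mu_1/2$ and
$\mu_4=5/4$.

Since $\bar\psi$ is even in $k$, the odd part of $\e(k)$ drops out
exactly.  This part contains the forward-backward asymmetry caused by a
momentum threshold.  The constant and quadratic terms drop out if
\begin{equation}
  \int dk\,\bar\psi=\int dk\,k^2\bar\psi=0 .
  \label{cond}
\end{equation}
The solution is $c_1=\mu_1/(\frac12-\mu_1^2)=1.7604$ and
$c_0=c_1\mu_1-\frac12=0.3414$, which gives
\begin{equation}
  a_1=5.010,\qquad a_0=1.866 .
\end{equation}
With these constants $\vev{F(p_*^2)}=0$ for every cubic $\e(k)$.  The
expected slope is
\begin{equation}
  \vev{F'(p_*^2)}=\frac{N\e_0}{2p_*}\,r^{5/2}\,\Omega\,J(\Omega)\,
  (2\mu_1-c_1)=-7.49\,\frac{N\e_0}{2p_*}\,\sigma^{3/2}.
  \label{Fprime}
\end{equation}
The quadratic term of $\e(k)$ does not contribute here either, because
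$\int dk\,k^2\,\partial\bar\psi/\partial k^2=-\frac12\int dk\,\bar\psi=0$.

For a general efficiency, the remaining shift can be bounded.  Let
$\e_+$ be the even part of $\e$.  For $k\geq0$, put $H_0=\bar\psi$ and
$H_{j+1}(k)=\int_k^\infty dk'\,H_j(k')$.  Eq.~(\ref{cond}) states that
$H_1(0)=H_3(0)=0$, so four integrations by parts give
$\int_0^\infty dk\,\e_+\bar\psi=\int_0^\infty dk\,\e_+^{(4)}H_4$.  Now
$H_0$ has two zeros at $k>0$, and all the $H_j$ vanish at infinity.
By Rolle's theorem, $H_1$ and $H_2$ have at most one zero at $k>0$,
and $H_3$ and $H_4$ have none.  The integral is therefore bounded by
$\max|\e^{(4)}|$ times
$\int_0^\infty dk\,H_4=\frac{1}{24}\int_0^\infty dk\,k^4\bar\psi$.
Dividing by the slope (\ref{Fprime}), we obtain, to first order in
$\e^{(4)}$,
\begin{equation}
  |\Delta p_*^2|\leq
  \frac{\mu_4-c_1\mu_3+c_0\mu_2}{24\,(c_1-2\mu_1)}\,
  \Omega^3\,\frac{\max|\e^{(4)}|}{\e_0}
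  =0.0082\,\Omega^3\,\frac{\max|\e^{(4)}|}{\e_0}.
  \label{bias}
\end{equation}
If the efficiency varies on a scale of 40 MeV, in the sense that
$|\e^{(4)}|\leq\e_0/(40\ {\rm MeV})^4$, the shift of $\dm$ is less
than 0.05 MeV.  This holds although no efficiency correction has been
applied.

The variance of $F$ follows from Eq.~(\ref{gauss}) with
$v=9\sigma^2/2$ and $r=9/11$, and from Eq.~(\ref{mom}) with $\Omega$
replaced by $\sqrt{5.5}\,\sigma$.  The normalization factor is
$\sqrt{r}\,J=2.986\,\sigma^{1/2}$, and the first four moments of
$t/\sigma$ are $0.9172$, $2.6591$, $7.3165$ and $27.990$.  The mean of
$(t^2-a_1\sigma t+a_0\sigma^2)^2$ is then $17.68\,\sigma^4$, and
\begin{equation}
  {\rm Var}\,F(p_*^2)=52.8\,\frac{N\bar\e}{2p_*}\,\sigma^{9/2}.
\end{equation}
Here $\bar\e$ is the average of $\e(k)$ with the even weight
$\vev{\psi^2}_Z$.  We divide by the square of Eq.~(\ref{Fprime}) and
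use $d\dm=dp_*^2/2\dm$.  The result is
\begin{equation}
  \sigma_{\dm}
  =\frac{1.15}{\sqrt{N_\pi}}\,\frac{p_*^{5/4}\sigma_q^{3/4}}{\dm}
  =\frac{4.25\ {\rm MeV}}{\sqrt{N_\pi}}
  \left(\frac{\sigma_q}{3\ {\rm MeV}}\right)^{3/4},
  \qquad N_\pi=\frac{\e_0^2}{\bar\e}\,N .
  \label{main}
\end{equation}
If $\e(k)$ is linear, $N_\pi=\e_0N$ is simply the expected number of
reconstructed pions.  Comparing with Eq.~(\ref{CR}), we see that one
kink tells as much about $\dm$ as 48 exactly measured decay times.
For large samples, the edge is more precise than any decay-length
analysis once $N_\pi/N$ exceeds $2.1\,\%$.

\begin{table}[t]
  \centering
  \begin{tabular}{lcccccc}
    \hline\hline
    & & & \multicolumn{4}{c}{$\sigma_{\dm}$ [MeV]}\\
    \cline{4-7}
    Sample & $N$ & $\delta\tau/\tau$ & Ref.~\cite{CHMS} &
    Eq.~(\ref{CR}) & $\e_0=1$ & $\e_0=0.2$\\
    \hline
    $m_{\tilde g}=6$ TeV & 400 & $7.4\,\%$ & 2.2 & 1.5 & 0.21 & 0.48\\
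    $m_{\tilde g}=7$ TeV & 170 & $12\,\%$ & 3.6 & 2.3 & 0.33 & 0.73\\
    $m_{\tilde g}=8$ TeV & 230 & $10\,\%$ & 3.1 & 1.9 & 0.28 & 0.63\\
    $\tilde{W}^+\tilde{W}^-+{\rm jets}$
    & 60 & $23\,\%$ & 6.7 & 3.8 & 0.55 & (1.2)\\
    \hline\hline
  \end{tabular}
  \caption{Statistical errors for a 2.9 TeV wino at a 100 TeV
    collider.  The values of $N$ and $\delta\tau/\tau$ (half the width
    of the $68\,\%$ interval) are from Table 2 of \cite{CHMS}, for
    layers at 10 and 15 cm.  The luminosity is $10\ {\rm ab}^{-1}$ in
    the first two rows and $30\ {\rm ab}^{-1}$ in the others.  The
    lifetime error is converted with Eq.~(\ref{slope}).  The last two
    columns show Eq.~(\ref{main}) for $\sigma_q=3$ MeV and linear
    $\e(k)$.  The entry in parentheses corresponds to 12 kinks, for
    which a large-sample formula is only indicative.}
  \label{tab}
\end{table}

In Table \ref{tab}, we apply Eq.~(\ref{main}) to the samples of
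\cite{CHMS}.  The error is reduced by a factor of $10-12$ for
$\e_0=1$, and by a factor of about 5 for $\e_0=0.2$.  With 200 kinks
it equals the theoretical error of 0.3 MeV.  Decay lengths would need
about $10^4$ tracks to reach the same point.  At this level the pion
momentum scale has to be known to about $0.6\,\%$, since a relative
error in $p_*$ shifts $\dm$ by that fraction of $p_*^2/\dm=46$ MeV.

If the resolution is much worse than our reference value, the weight
(\ref{F}) no longer fits inside the spectrum, and Eq.~(\ref{main})
does not apply.  One can then use a second sum rule.  Let
$\phi(E,p_\parallel)$ be a smooth function whose gradient vanishes at
$q=0$, and let $D=E\partial_E+p_\parallel\partial_{p_\parallel}$ and
$\Box=\partial_E^2-\partial_{p_\parallel}^2$.  In terms of
$\partial_0=\gamma\partial_E+s\partial_{p_\parallel}$ and
$\partial_k=s\partial_E+\gamma\partial_{p_\parallel}$, we have
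$\Box=\partial_0^2-\partial_k^2$.  On the line (\ref{kin}) we also have
\[
  D(D+1)=\dm^2\partial_0^2+2\dm\,k\,\partial_0\partial_k
  +k^2\partial_k^2+2\dm\,\partial_0+2k\,\partial_k .
\]
Hence
\begin{equation}
  D(D+1)\phi-\dm^2\,\Box\phi
  =\frac{d}{dk}\left[(\dm^2+k^2)\,\partial_k\phi
    +2\dm\,k\,\partial_0\phi\right].
\end{equation}
The right-hand side averages to zero, so that
$\dm^2=\vev{h\,D(D+1)\phi}/\vev{h\,\Box\phi}$ for any production
spectrum.  The averages are estimated with the weights $1/\e_i$, as in
Eq.~(\ref{tauhat}).  A choice which respects the threshold is
$\phi=w(E)\,[\,q^2-m_\pi^2\ln(1+q^2/m_\pi^2)\,]$ with smooth $w$.  For
$w=1$ the sum rule reduces to $\dm^2=m_\pi^2+\frac32\vev{q^2}$, which
is not biased by the smearing (\ref{smear}).  For constant efficiency
its error is
\begin{equation}
  \sigma_{\dm}=\frac{3}{4\,\dm\sqrt{N_\pi}}
  \left(\frac{4}{45}\,p_*^4+\sigma^2\right)^{1/2}.
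\end{equation}
Even for $\sigma_q=10$ MeV this is $13\ {\rm MeV}/\sqrt{N_\pi}$, so
that one kink is still worth five exactly measured decay times.

Finally, let us combine the two measurements.  Neither of them used
Eq.~(\ref{rate}), so that equation (in practice with the radiative
corrections of \cite{IMNS}) can be solved for $\kappa$.  By
Eqs.~(\ref{slope}) and (\ref{main}), the mass difference contributes
only $14\,\%/\sqrt{N_\pi}$ to the relative error of $\kappa$, which is
therefore essentially that of the lifetime.  For the first row of
Table \ref{tab}, with $\e_0=0.2$ and the lifetime from layer counting,
it is about $8\,\%$.  This separates $\kappa=1$ clearly from $1/2$ and
$3$, and removes the ambiguity noted in Section 2.

\section{Conclusions}

We have studied how the decay pion improves the test of anomaly
mediation proposed in \cite{AMY}.  The sum rule (\ref{sumrule}) gives
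the wino lifetime from the decay vertex and the pion momentum alone.
It is exact for any production spectrum, fiducial volume and pion
threshold.  The edge estimator (\ref{F}) gives the mass difference
with a statistical error below the bound (\ref{CR}) which limits the
methods of \cite{AMY,CHMS}.  For our reference resolution, a few
hundred kinks reach the accuracy of the two-loop prediction.  The
radiative mass splitting and the triplet coupling, which the lifetime
tests only in one combination, can then be checked separately.

Our results rest on a simple description of the detector, and we have
performed no simulation.  The pion efficiency and the Gaussian
resolution $\sigma_q$ are inputs, and we have not shown that an
existing detector attains the values used in Table \ref{tab}.  The
pions of those samples have momenta near 200 MeV, which is the present
ATLAS threshold, and a resolution of 3 MeV would probably require
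tracking layers close to the decay vertex.  The sum rules were derived
for the true vertex and pion momentum, and they need a calibrated
efficiency.  We have also neglected fake kinks, non-Gaussian tails and
radiative decays.  These effects have to be evaluated for each
detector, and the formulae above indicate what efficiency and
resolution are worth aiming for.

\end{document}
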